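\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\CF}{\mathcal C_{\F}^+}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Holomorphic foliations with an invariant measure]
{Holomorphic foliations with an invariant measure:\\ a short proof of Touzet's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Touzet. On a compact K\"ahler manifold, a regular holomorphic foliation of codimension one with an atomless transverse invariant measure is transversely Hermitian, and has constant transverse curvature on a finite branched covering. A Poincar\'e--Hopf argument for quadratic differentials replaces both the fixed point method and Molino's structure theory.

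\medskip
\noindent{\sc R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de Touzet sur les feuilletages holomorphes portant une mesure transverse invariante sans atome. Un argument de type Poincar\'e--Hopf y remplace \`a la fois la m\'ethode de point fixe et la th\'eorie de Molino.
\end{abstract}

\maketitle

\section{Introduction}

A foliation has two evident sources of holonomy-invariant measures: its compact leaves and its invariant transverse metrics. For regular holomorphic foliations of codimension one on compact K\"ahler manifolds, Touzet \cite{To15} showed that an invariant measure can exist only if one of these sources is present. This note gives a simpler proof of his theorem, in the following form.

\begin{main}[Touzet]
Let $\F$ be a regular holomorphic foliation of codimension one on a compact connected K\"ahler manifold $X$, carrying a nonzero transverse invariant measure without atoms. Then $\F$ has a smooth invariant transverse Hermitian metric. Moreover, one of the following holds.
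\begin{enumerate}
\item[(i)] The metric can be chosen with constant curvature.
\item[(ii)] There is a finite covering $X'\to X$, unramified outside at most two compact leaves, such that $X'$ is smooth and the lifted foliation is regular and has an invariant metric of constant positive curvature.
\end{enumerate}
If $\F$ has no compact leaf, then {\rm(i)} holds.
\end{main}

The question comes from a conjecture of Ghys on transversely holomorphic foliations, which he settled for transversely affine ones \cite{Gh91}. The proof in \cite{To15} distinguishes three signs for the Chern class of the normal bundle $N$. Hyperbolic metrics, and spherical ones in the absence of compact leaves, are produced by the Schauder--Tychonoff fixed point theorem, following \cite{To13}; the spherical case also uses the semicontinuity theorem of Demailly and Koll\'ar \cite{DK}. The remaining cases rest on the Jouanolou--Ghys theorem \cite{Gh00} and on Molino's description of Riemannian foliations \cite{Mo}. A remark in \cite{To15} outlines a variant without fixed points, based on Molino's theory and a theorem of Asuke \cite{As}.

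We use none of these results and make no distinction of sign. The main new step is Proposition~\ref{PH}. Suppose there is no compact leaf, and take any invariant metric of class $C^4$. If its curvature were not constant, solving Poisson equations would give enough invariant quadratic differentials to generate $N^{*\otimes2}$. A generic one could vanish only on compact leaves, hence nowhere. Then $c_1(N)=0$, and the flat case is immediate. The same argument reduces the case of one compact leaf to that of two, where the metric is either explicit or given by the uniformization of a Riemann surface.

Several ingredients come from earlier work, and we include their proofs. Lemma~\ref{line} and the regularizing operator $\beta$ are from \cite{To15}; iterating $\beta$ is a transverse form of the Ricci iteration \cite{Ru}. Lemma~\ref{stokes} is the integration by parts of Brunella \cite{Br} and Demailly \cite{De}, as used in \cite{To15}. The metrics of Section~\ref{sec:two}, and the idea of splitting a single compact leaf in an unramified covering, also appear in \cite{To15}. Dividing two logarithmic forms to get a first integral is the Darboux--Jouanolou device, see \cite{Gh00}. Theorems of Poincar\'e--Hopf type for Riemannian foliations were proved in \cite{BPR,Toe}; we need only Sard's theorem in their place.

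\section{Holonomy-invariant currents}

\subsection{Currents and metrics}

Let $\theta$ be a K\"ahler form on $X$. We assume $n=\dim X\geq2$, since for $n=1$ the statement is the uniformization theorem. We work in polydisc charts in which $\F$ is given by $dz=0$, and call an object \emph{basic} if its expression in these charts involves $z$ alone. The following evident fact will be used several times.
\begin{quote}
$(*)$ A closed union of leaves which meets transversals in isolated points is a finite union of compact leaves.
\end{quote}
We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that $dd^c\log|z|^2$ is the current of integration on $\{z=0\}$. Braces denote classes in $H^{1,1}(X,\R)$.

\begin{definition}
A real $(1,1)$-current is \emph{invariant} if it is locally of the form $dd^c\varphi(z)$, with $\varphi$ a locally integrable function of one variable. The positive invariant currents form a cone $\CF$.
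\end{definition}

The elements of $\CF$ are the transverse invariant measures in another guise \cite{Su}: the measure is $dd^c\varphi$ on the $z$-disc. We call $T\in\CF$ \emph{diffuse} if this measure has no atoms. A nonzero $T\in\CF$ has $\int_XT\wedge\theta^{n-1}>0$, so $\{T\}\neq0$.

\begin{definition}
A \emph{metric} on $N=TX/T\F$ is a global $(1,1)$-form written locally
\[
\eta=e^{\psi}\,i\,dz\wedge d\bar z,\qquad \psi\in L^1_{\rm loc}.
\]
It is \emph{invariant} if $\psi$ depends only on $z$, and of class $C^k$ if $\psi$ is. Its curvature current $\Ric(\eta)=-dd^c\psi$ represents $c_1(N)$.
\end{definition}

An invariant metric with locally integrable density $e^\psi$ is itself a nonzero diffuse element of $\CF$. If it is of class $C^2$, then $\Ric(\eta)=K\eta$ for a basic function $K$, the \emph{curvature} (the Gaussian curvature up to a fixed positive factor). If $K$ is constant, $\eta$ is smooth by elliptic regularity.

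\subsection{Two consequences of the K\"ahler condition}

We use two standard facts. By the $\partial\bar\partial$-lemma, an exact real $(1,1)$-current on $X$ is $dd^c$ of a real distribution. By the Hodge index theorem, the bilinear form $(c,c')\mapsto c\cdot c'\cdot\{\theta\}^{n-2}$ on $H^{1,1}(X,\R)$ has signature $(1,h^{1,1}-1)$.

\begin{lemma}\label{line}
Let $T\in\CF\setminus\{0\}$ and let $S$ be an invariant current. Then $\{S\}$ and $c_1(N)$ are real multiples of $\{T\}$.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many charts $U_j$, with a partition of unity $(\chi_j)$. Each of the three classes is represented by a current equal to $dd^c\varphi_j$ on $U_j$, where $\varphi_j-\varphi_k$ is locally a harmonic function of $z$. For $c_1(N)$, take $\varphi_j=-\psi_j$, where the $\psi_j$ are the weights of any smooth metric. On $U_j$ we have
\[
2\pi i\,dd^c\varphi_j-d\sum_k\chi_k\,\partial\varphi_k=\sum_k d\chi_k\wedge\partial(\varphi_j-\varphi_k).
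\]
So each class has a smooth representative which is locally divisible by $dz$. The product of two such forms is zero. The three classes therefore span a totally isotropic subspace, which is a line by the index theorem.
\end{proof}

\begin{lemma}\label{stokes}
A metric $\eta$ on $N$ with locally integrable density is invariant as soon as the current $\Ric(\eta)$ is invariant.
\end{lemma}

\begin{proof}
Locally $\psi=\varphi(z)+h$ with $h$ pluriharmonic. Since the current $e^{\varphi(z)}i\,dz\wedge d\bar z$ is closed,
\[
dd^c\eta\wedge\theta^{n-2}=\tfrac{i}{2\pi}\,\partial h\wedge\bar\partial h\wedge\eta\wedge\theta^{n-2}.
\]
The right side is a positive measure, and the left side has total mass zero by Stokes' theorem. Hence $\partial h\wedge dz=0$, and $h$ depends only on $z$.
\end{proof}

\section{Existence of invariant transverse metrics}

\subsection{Regularization and basic potentials}

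We recall the interior regularity of the Laplacian in the plane. If $\Delta u\in L^p_{\rm loc}$ with $p>2$, then $u\in C^1$. If $\Delta u\in C^k$, then $u\in C^{k+1}$.

\begin{prop}\label{beta}
Let $T\in\CF\setminus\{0\}$ be diffuse, and write $c_1(N)=\lambda\{T\}$. There is an invariant metric $\beta(T)$, unique up to a constant factor, with $\Ric(\beta(T))=\lambda T$. Its density lies in $L^p_{\rm loc}$ for every $p<\infty$, and it is smooth if $T$ is smooth. The fifth iterate $\beta^5(T)$ is of class $C^4$.
\end{prop}

\begin{proof}
The $\partial\bar\partial$-lemma gives a metric on $N$ with curvature current $\lambda T$, unique up to a constant factor. If $T=dd^c\varphi(z)$ locally, its weight is $-\lambda\varphi(z)$ plus a pluriharmonic function.

We claim that $e^{s\varphi}$ is locally integrable for every $s\in\R$. Let $\mu$ be the restriction of $dd^c\varphi$ to a small disc around a given point. As there are no atoms, we may assume that its mass $m$ satisfies $|s|m<1$. On this disc $\varphi$ differs from $v(z)=\int\log|z-w|^2\,d\mu(w)$ by a harmonic function. If $m=0$ there is nothing to prove. Otherwise Jensen's inequality gives
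\[
e^{sv(z)}\leq\frac1m\int|z-w|^{2sm}\,d\mu(w),
\]
and the right side is integrable in $z$. This proves the claim.

So the density of the metric is in every $L^p_{\rm loc}$, and the metric is invariant by Lemma~\ref{stokes}. It is again a nonzero diffuse element of $\CF$, so the construction can be repeated. By the regularity of the Laplacian, $\beta^2(T)$ is $C^1$, each further step gains a derivative, and $\beta$ preserves smoothness.
\end{proof}

For the rest of this section we fix a nonzero diffuse $T_0\in\CF$ and put $\eta=\beta^5(T_0)$. Its curvature $K$ is a basic function of class $C^2$, and
\begin{equation}\label{flat}
c_1(N)=0\quad\Longrightarrow\quad K=0,
\end{equation}
because $\lambda=0$ in that case.

\begin{lemma}\label{potential}
Let $S=f\eta+\sum a_j[L_j]$, where $f$ is a real basic function of class $C^2$ and the sum is a finite real combination of distinct compact leaves. If $\{S\}=0$, then $S=dd^cG$ for a real \emph{basic} function $G$. This function is $C^3$ away from the $L_j$, and equals $a_j\log|z|^2$ plus a $C^3$ function near $L_j=\{z=0\}$.
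\end{lemma}

\begin{proof}
The $\partial\bar\partial$-lemma gives $G$. Locally it differs from a potential $\varphi(z)$ of $S$ by a pluriharmonic function, so it has the stated regularity. For small $\varepsilon>0$ the metric $e^{\varepsilon G}\eta$ has locally integrable density, and its curvature current $\Ric(\eta)-\varepsilon S$ is invariant. By Lemma~\ref{stokes} this metric is invariant, so $G$ is basic.
\end{proof}

\subsection{The case of at most one compact leaf}

\begin{prop}\label{PH}
Suppose that $\F$ has at most one compact leaf. Let $D$ be this leaf, or $D=0$ if there is none. If there is a nonconstant real basic function $f$ of class $C^2$, then $c_1(N)=\{D\}$.
\end{prop}

\begin{proof}
Let $E=N^{*\otimes2}\otimes\mathcal O(2D)$. Its local frames are $dz^2$ away from $D$ and $(dz/z)^2$ near $D=\{z=0\}$. We first show that, for every $x\in X$, some global basic $C^1$ section of $E$ is nonzero at $x$.

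Suppose $x\in D$. By Lemmas~\ref{line} and~\ref{potential} there are a constant $c$ and a basic $G$ with $dd^cG=[D]-c\eta$. Near $D$ we have $G=\log|z|^2+u(z)$ with $u\in C^3$. So the section
\[
(\partial G)^{2}=(1+zu_z)^2\,(dz/z)^2
\]
is nonzero at $x$.

Suppose $x\notin D$. The current $(f-f(x))^2\eta$ is a nonzero element of $\CF$, so its class is $c\{\eta\}$ with $c>0$. Choose a basic $G$ of class $C^3$ with
\begin{equation}\label{poisson}
dd^cG=\bigl((f-f(x))^2-c\bigr)\eta .
\end{equation}
Let $\nabla$ be the $(1,0)$-part of the Chern connection of $\eta$ on $N^*$. Then
\[
(\partial G)^2=G_z^2\,dz^2\qquad\text{and}\qquad\nabla\partial G=(G_{zz}-\psi_zG_z)\,dz^2
\]
are global basic $C^1$ sections of $N^{*\otimes2}$, hence of $E$. Consider the closed union of leaves
\[
Z=\{\,\partial G=0,\ \ \nabla\partial G=0,\ \ f=f(x)\,\}.
\]
At a point of $Z$ we have $G_z=G_{zz}=0$, while $G_{z\bar z}\neq0$ by \eqref{poisson}. So $G_z$ has a nondegenerate, hence isolated, zero on the transversal. By $(*)$, $Z$ consists of compact leaves, and therefore $x\notin Z$. Thus one of the two sections is nonzero at $x$.

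By compactness there are basic $C^1$ sections $q_1,\dots,q_m$ of $E$ without common zero. For $t\in\C^m$ put $q_t=\sum t_jq_j$. In each chart, $\{(z,t):q_t(z)=0\}$ is a $C^1$ manifold of real dimension $2m$. Apply Sard's theorem to its projection to $\C^m$; class $C^1$ suffices, since the dimensions are equal. For almost every $t$, the zeros of $q_t$ on transversals are then nondegenerate, so by $(*)$ the zero set of $q_t$ consists of compact leaves. If $D\neq0$, then for almost every $t$ the section $q_t$ is also nonzero at a chosen point of $D$. Hence a generic $q_t$ vanishes nowhere, and $0=c_1(E)=2\{D\}-2c_1(N)$.
\end{proof}

\subsection{The case of at least two compact leaves}\label{sec:two}

We need the classical uniformization theorem with signature \cite[\S IV.9]{FK}.

\begin{thm}\label{unif}
Let $C$ be a compact Riemann surface, and let $(n_s)_{s\in C}$ be positive integers, all but finitely many equal to $1$. If $C=\PP^1$, assume that at least three of them exceed $1$. Then $C$ has a conformal metric of constant curvature with cone angles $2\pi/n_s$. That is, if $w$ is a local coordinate centred at $s$, the metric is smooth and nondegenerate in the variable $w^{1/n_s}$.
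\end{thm}

\begin{prop}\label{two}
Suppose that $\F$ has at least two compact leaves. Then it has a smooth invariant metric. Moreover, either {\rm(ii)} holds, or all leaves are compact and {\rm(i)} holds.
\end{prop}

\begin{proof}
Let $L\neq L'$ be compact leaves. Their classes are rational and, by Lemma~\ref{line}, positively proportional. So Lemma~\ref{potential} gives positive integers $a,b$ and a basic function $G$ with
\begin{equation}\label{green}
dd^cG=\tfrac1a[L]-\tfrac1b[L'].
\end{equation}
On $X^*=X\setminus(L\cup L')$ we can write locally $G=\log|F|^2$, where $F$ is a holomorphic function of $z$, unique up to a constant of modulus one. In suitable transverse coordinates, $F=z^{1/a}$ near $L$ and $F=z^{-1/b}$ near $L'$. The form $\alpha=\partial G=dF/F$ is a global basic meromorphic $1$-form whose poles are $L$ and $L'$.

Let $\phi\geq0$ be a nonzero smooth function with compact support in $\R$. Since $G$ tends to $-\infty$ along $L$ and to $+\infty$ along $L'$, the form $T=\phi(G)\,i\alpha\wedge\bar\alpha$ is a smooth nonzero element of $\CF$. Thus $\beta(T)$ is a smooth invariant metric. For the second assertion there are two cases.

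\smallskip
\emph{Some form $\alpha$ obtained in this way has no zero.} Then
\[
\sigma=\frac{i\,dF\wedge d\bar F}{(1+|F|^2)^2}
\]
is an invariant metric of constant positive curvature on $X^*$. The monodromy of $F$ maps $\pi_1(X^*)$ onto a finitely generated subgroup $A$ of $U(1)$, and small loops around $L$ and $L'$ have images of orders $a$ and $b$. Compose the monodromy with a retraction of $A$ onto its torsion subgroup. These orders are unchanged, and the kernel defines a finite covering of $X^*$. Over a chart meeting $L$, this covering consists of copies of $z=\zeta^a$ with $\zeta\neq0$; over a chart meeting $L'$, of copies of $z=\zeta^b$. Filling in $\zeta=0$ gives a manifold $X'$, on which the lifted foliation $d\zeta=0$ is regular. Near the added leaves $F=\zeta^{\pm1}$, so $\sigma$ lifts to $i\,d\zeta\wedge d\bar\zeta/(1+|\zeta|^2)^2$. This proves (ii).

\smallskip
\emph{Every such form $\alpha$ has a zero.} By $(*)$, the form $\alpha$ attached to $(L,L')$ vanishes on a third compact leaf $L''$. Let $\alpha'$ be a form attached to $(L,L'')$. The quotient $\alpha/\alpha'$ is locally a meromorphic function of $z$, so it is a holomorphic map $X\to\PP^1$. It is not constant, being $0$ on $L''$ and $\infty$ on $L'$. Let $\pi:X\to C$ be its Stein factorization. The fibres of $\pi$ are the leaves. Along the fibre over $s$, the map $\pi$ reads $w=z^{n_s}$, with $n_s=1$ for all but finitely many $s$.

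Suppose that $C=\PP^1$ and that at most two of the $n_s$ exceed $1$, say only for $s\in\{0,\infty\}$. Then $G=(n_0n_\infty)^{-1}\log|\pi|^2$ solves an equation \eqref{green}, and $\partial G$ has no zero. This is excluded in the present case. So Theorem~\ref{unif} applies, and its metric pulls back under $\pi$ to a smooth invariant metric of constant curvature. This proves (i).
\end{proof}

\subsection{End of the proof of the main theorem}

If $K$ is constant, then $\eta$ is smooth and (i) holds. If there are at least two compact leaves, Proposition~\ref{two} applies. Otherwise, Proposition~\ref{PH} with $f=K$ gives $c_1(N)=\{D\}$. Here $D\neq0$, by \eqref{flat} and because $K$ is not constant. This settles the case without compact leaves, and it remains to treat a single compact leaf $D$ with $c_1(N)=\{D\}$.

The line bundle $M=N\otimes\mathcal O(-D)$ has zero real Chern class, so it has a flat Hermitian metric by the $\partial\bar\partial$-lemma. Let $\kappa:\pi_1(X)\to U(1)$ be its monodromy.

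\emph{The character $\kappa$ is trivial on $\pi_1(D)$.} Indeed $N|_D$ is the normal bundle of $D$, so $M|_D$ has a nowhere vanishing holomorphic section. The logarithm of its norm is pluriharmonic on $D$, hence constant, and so the section is parallel.

\emph{The character $\kappa$ is not trivial.} Otherwise $N^*\otimes\mathcal O(D)$ would have a nowhere vanishing holomorphic section. This is a logarithmic $1$-form $\omega$ whose only pole is $D$, and whose residue is a constant $r\neq0$. Then $\bar\partial\omega=2\pi i\,r[D]$, which is impossible since $\{D\}\neq0$.

The image of $\kappa$ is thus a nontrivial finitely generated abelian group, and so has a nontrivial finite quotient $Q$. Let $\widetilde X\to X$ be the corresponding connected unramified covering. The leaf $D$ lifts to $|Q|\geq2$ disjoint leaves, and these are the only compact leaves of the lifted foliation. Apply Proposition~\ref{two} on $\widetilde X$, with the lifted measure. It gives a smooth invariant metric, whose average under $Q$ descends to $X$. Since not all leaves are compact, it also gives a covering $X'\to\widetilde X$ as in (ii). The composite $X'\to X$ is unramified outside $D$, so (ii) holds for $\F$. \qed

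\section{A remark on foliations without compact leaves}

The main theorem contains the alternative of \cite{To15} between invariant hypersurfaces and metrics of constant curvature. Our proof also explains why no fixed point theorem is needed: when there is no compact leaf and $c_1(N)\neq0$, the convex set on which the normalized operator $\beta$ acts is a single point.

\begin{cor}
Suppose that $\CF\neq\{0\}$ and that $\F$ has no compact leaf. Then $\F$ has an invariant metric of constant curvature. If moreover $c_1(N)\neq0$, its area form is the only transverse invariant measure, up to a constant factor.
\end{cor}

\begin{proof}
A leaf through an atom of an invariant measure meets each compact transversal in finitely many points, so it is compact. Hence every element of $\CF$ is diffuse, and the main theorem gives the first assertion.

Suppose $c_1(N)\neq0$, and let $T,T'\in\CF\setminus\{0\}$. The ratio $\beta^5(T')/\beta^5(T)$ is a basic function of class $C^4$, so it is constant by Proposition~\ref{PH}. Since $\Ric(\beta(T))=\lambda T$ with $\lambda\neq0$, the operator $\beta$ is injective on the rays of $\CF$. Hence $T'$ is proportional to $T$.
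\end{proof}

\end{document}
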